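\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpazo,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Learning algebraic branching programs of linear width\\ in the non-degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give algorithms that recover an algebraic branching program (ABP) from evaluations of the polynomial it computes. Suppose that
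$$f = X_1X_2\cdots X_d,$$
where $X_1$ is $1\times w$, $X_d$ is $w\times 1$, the other matrices are $w\times w$, and all entries are linear forms in $n$ variables over a large finite field. Under explicit \emph{non-degeneracy} conditions, which a random ABP satisfies once $n\geq 4wd$, we find a width-$w$ ABP for $f$ in polynomial time. Earlier polynomial-time algorithms needed either constant width or linear independence of all the roughly $w^2d$ entries. For constant degree, the width that can be learnt thus rises from $O(\sqrt n)$ to $\Omega(n)$.

A second algorithm handles random ABPs of every degree and every width $3\leq w<n/2$ in time $\poly(n,d^w)$. This is the width at which Kumar's lower bound for homogeneous ABPs stops. The previous best algorithm needed $w\leq \sqrt n/2$ and time $\poly(n,d^{w^3})$.

Both algorithms are derived from lower bound arguments, following the scheme that Garg, Kayal and Saha developed for sums of powers. That scheme separates the summands of a sum, whereas an ABP is a product. We show that the third derivatives of an ABP along the kernel of its Hessian split as a direct sum over the \emph{layers}, so that the layers can be separated by vector space decomposition.
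\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic branching program computes a polynomial by multiplying matrices of linear forms. The number of matrices is the degree $d$, and their dimension is the \emph{width} $w$. ABPs simulate arithmetic formulas with polynomial overhead, and low-degree arithmetic circuits with quasi-polynomial overhead. In the \emph{reconstruction} problem we may evaluate the polynomial at points of our choice, and we must find an ABP for it. Three results describe what is known for homogeneous ABPs in $n$ variables.
\begin{itemize}
\item \textbf{Lower bound.} Some explicit polynomials need width at least $n/2$ \cite{Kum19}.
\item \textbf{Reconstruction at full rank.} If all entries of all the matrices are linearly independent, an ABP can be found in polynomial time \cite{KNST19}. This requires $n\geq (d-2)w^2+2w$.
\item \textbf{Reconstruction at low width.} A random ABP with $n\geq 4w^2$ can be found in time $\poly(n,d^{w^3})$ \cite{KNS19}.
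\end{itemize}
Both algorithms need the entries of each single matrix to be linearly independent, so both stop at width about $\sqrt n$. This leaves two questions. Can random ABPs be learnt up to the width of the lower bound? Can they be learnt in polynomial time when the width grows and the entries are dependent? We answer the first for every degree, in time $\poly(n,d^w)$. We answer the second for all ABPs with $wd\leq n/4$.

\subsection{The model and our results}\label{sec:results}

Throughout, $\F=\F_q$ is a finite field of any characteristic, $\Fb$ is its algebraic closure, and $w,d\geq 3$. A \emph{$(w,d,n)$-ABP} is an expression
\begin{equation}\label{eq:abp}
f(x)=X_1(x)X_2(x)\cdots X_d(x),
\end{equation}
where $X_1$ is $1\times w$, $X_d$ is $w\times1$, the \emph{middle layers} $X_2,\ldots,X_{d-1}$ are $w\times w$, and all entries are linear forms in $x=(x_1,\ldots,x_n)$. It is \emph{random} if the coefficients of these forms are independent and uniform in $\F$. The algorithms are told $n,w,d$. The conditions \emph{non-degenerate} and \emph{nodal} below are defined in Section \ref{sec:nondeg}, and $C$ is an absolute constant.

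\begin{theorem}[Learning non-degenerate ABPs in polynomial time]\label{thm:main}
Let $q>n^C$. There is a randomized algorithm that takes black-box access to a polynomial $f$ computed by a non-degenerate $(w,d,n)$-ABP over $\F$ and, with probability at least $1-n^C/q$, outputs a $(w,d,n)$-ABP over $\F$ computing $f$. It runs in time $\poly(n,\log q)$.
\end{theorem}

\begin{theorem}[Learning nodal ABPs of any degree]\label{thm:nodal}
Let $q>d^{Cw}$. There is a randomized algorithm that takes black-box access to a polynomial $f$ computed by a nodal $(w,d,n)$-ABP over $\F$ and, with probability at least $1-d^{Cw}/q$, outputs a $(w,d,n)$-ABP over $\F$ computing $f$. It runs in time $\poly(n,d^w,\log q)$.
\end{theorem}

\textbf{Remarks.}
\begin{enumerate}
\item \textit{Proper learning.} The output has the width, degree and field of the input.
\item \textit{Running time.} Non-degeneracy forces $wd=O(n)$, so the time in Theorem \ref{thm:main} is polynomial in all parameters. The time in Theorem \ref{thm:nodal} is not polynomial in $w$.
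\item \textit{Affine entries.} A random ABP with affine entries in $n$ variables is the dehomogenization of a random $(w,d,n+1)$-ABP. Queries to the latter can be simulated by interpolation, so the results carry over.
\item \textit{Field size.} Theorem \ref{thm:nodal} needs field elements of $O(w\log d)$ bits. Section \ref{sec:randnodal} explains how to use fields of size $\poly(w,d)$ when $n\geq w(2w+1)$, a range containing that of \cite{KNS19}.
\end{enumerate}

Random ABPs satisfy these conditions (Lemma \ref{lem:random}), which gives the following.

\begin{corollary}[Learning random ABPs]
Let $f$ be computed by a random $(w,d,n)$-ABP and given as a black box.
\begin{enumerate}
\item If $n\geq 4wd$, a $(w,d,n)$-ABP for $f$ can be found in time $\poly(n,\log q)$ with probability $1-n^{O(1)}/q$.
\item If $n\geq 2w+1$, one can be found in time $\poly(n,d^w,\log q)$ with probability $1-d^{O(w)}/q$.
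\end{enumerate}
\end{corollary}

\subsection{Techniques: Learning from two lower bounds}

\subsubsection{The lower bound arguments}

Define the \emph{prefixes} and \emph{suffixes} of \eqref{eq:abp} by
$$p_l=X_1\cdots X_l,\qquad s_l=X_{l+1}\cdots X_d\qquad(1\leq l\leq d-1),\qquad p_0=s_d=1.$$
For a point $a$, put
$$K(a)=\{k:\ p_{l-1}(a)X_l(k)=0\text{ and }X_l(k)s_l(a)=0\text{ for all }l\in[d]\}.$$
This subspace has codimension at most $2wd$. If $k\in K(a)$, then every term in the expansion of a second derivative $\partial_k\partial_yf(a)$ contains one of the vanishing factors above. So the Hessian of $f$ has rank at most $2wd$, and a polynomial with nonsingular Hessian needs $wd\geq n/2$. This is a lower bound in the style of Mignon and Ressayre \cite{MR04}.

The second argument is Kumar's \cite{Kum19}. Since $f=p_ls_l$, the hypersurface $f=0$ is singular wherever the $2w$ entries of $p_l$ and $s_l$ vanish. So a smooth hypersurface needs $w\geq n/2$.

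\subsubsection{Reduction to vector space decomposition}

Garg, Kayal and Saha \cite{GKS20}, extending \cite{KS19}, turn a lower bound into a learning algorithm as follows. From the lower bound one extracts a set $\mathcal L$ of linear maps $U\to V$ that is block diagonal in unknown bases, with one block for each summand of the circuit. One then solves a linear system to compute the \emph{adjoint algebra}
$$\{(\Phi,\Psi)\in \mathrm{End}(U)\times\mathrm{End}(V):\ T\Phi=\Psi T\text{ for all }T\in\mathcal L\}.$$
If its elements act by a scalar on each block, the blocks are the eigenspaces of a random element.

For ABPs we take the maps $y\mapsto\partial_k\partial_y\nabla f(a)$ with $k\in K(a)$. A term of this third derivative survives only if $k$ is placed in a layer between the other two directions. Grouping the terms by that layer gives a direct sum with two blocks for each middle layer $l$. They are the nonzero part of $X_l(k)$ and its transpose. The entries of $X_l$ need not be independent: four well-chosen values of $k$ already make the adjoint algebra as small as possible.

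The blocks then serve as a measuring device. If $k$ lies in $K(a)\cap K(x)$ for a new point $x$, the left kernel of $X_l(k)$ contains $p_{l-1}(x)$. So the Hessian at $x$ reveals the direction of each prefix at $x$, modulo its value at $a$. With two reference points $a$, the layers follow one after another by linear algebra.

\subsubsection{Implementation for large degree}

When $wd$ is large compared to $n$, the Hessian argument gives nothing. We then use the other ingredient of \cite{GKS20}, \emph{affine projections of partials}. We restrict $f$ and all its first derivatives to a random subspace of dimension $2w+1$. On this subspace Kumar's argument produces finitely many singular points. They persist when the subspace is moved, and they are so numerous that this requirement determines all the higher derivatives. We obtain a black box for a full-rank ABP of which $f$ is a known projection, and Theorem \ref{thm:main} applies to it.

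\subsubsection{Non-degeneracy conditions}\label{sec:nondeg}

\textbf{Notations.} Let $\cP_l$ be the span of the entries of $p_l$, and let $\cP_l(a)=\{h\in\cP_l:h(a)=0\}$.

Suppose $f(a)\neq0$ and all middle layers are invertible at $a$. Let $g_1$ be the matrix whose first column is $s_1(a)/f(a)$ and whose other columns are a basis of $\ker X_1(a)$. Put $g_l=X_l(a)^{-1}g_{l-1}$ for $2\leq l\leq d-1$, $g_0=1$ and $g_d=1/f(a)$. Replacing $X_l$ by $g_{l-1}^{-1}X_lg_l$ gives an ABP for $f/f(a)$ with
$$X_1(a)=e_1^T,\qquad X_2(a)=\cdots=X_{d-1}(a)=I,\qquad X_d(a)=e_1.$$
We call this \emph{normalizing at $a$}. It does not change the spaces $K(\cdot)$ and $\cP_l$. After normalizing, split off the first row and column:
\begin{equation}\label{eq:blocks}
X_1=\begin{pmatrix}\alpha_1&\beta_1\end{pmatrix},\qquad
X_l=\begin{pmatrix}\alpha_l&\beta_l\\ \gamma_l&D_l\end{pmatrix},\qquad
X_d=\begin{pmatrix}\alpha_d\\ \gamma_d\end{pmatrix}.
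\end{equation}
Then $K(a)$ is the common kernel of the entries of all $\alpha_l,\beta_l,\gamma_l$. Let $M_1,\ldots,M_{2d-4}$ be the list $D_2,\ldots,D_{d-1},D_2^T,\ldots,D_{d-1}^T$.

\begin{definition}[Non-degeneracy]\label{def:nondeg}
The ABP is \emph{non-degenerate} if there is a pair $(a,a')$ of points of $\Fb^n$, called a \emph{witness}, with the following properties over $\Fb$.
\begin{enumerate}
\item The polynomials $f,\det X_2,\ldots,\det X_{d-1}$ are nonzero at $a$ and at $a'$, and $K(a)\cap K(a')$ has codimension $\rho:=2w+4(d-2)(w-1)$.
\item For some $k\in K(a)\cap K(a')$, every middle layer $X_l(k)$ has rank $w-2$.
\item After normalizing at $a$, the equations $M_i(k)\Phi=\Psi M_j(k)$ for all $k\in K(a)$ imply $\Phi=\Psi=0$ if $i\neq j$. If $i=j$, they imply that $\Phi=\Psi$ is a scalar matrix.
\item For $1\leq l\leq d-2$, the forms in $\cP_l(a)$ have no non-constant common factor.
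\end{enumerate}
\end{definition}

For the second condition on ABPs, let $N=(d-2)w^2+2w$, and let $P$ be the product \eqref{eq:abp} with $N$ distinct variables as its entries. An ABP is then a matrix $A\in\F^{N\times n}$, with $f(x)=P(Ax)$. Put $m=2w$ and $z=(z_0,\ldots,z_m)$.

\begin{definition}[Nodal ABP]\label{def:nodal}
A matrix $A_0\in\Fb^{N\times(m+1)}$ is a \emph{nodal slice} if, for $g(z)=P(A_0z)$, every common zero $\nu\in\PP^m(\Fb)$ of $g$ and its partial derivatives satisfies
$$\nu_0\neq0,\qquad \det\big(\partial_{z_i}\partial_{z_j}g(\nu)\big)_{1\leq i,j\leq m}\neq0,\qquad \nabla P(A_0\nu)=0.$$
These zeros are the \emph{nodes}. The ABP is \emph{nodal} if $AL$ is a nodal slice for some $L\in\Fb^{n\times(m+1)}$.
\end{definition}

\begin{lemma}[Random ABPs satisfy the conditions]\label{lem:random}
Draw the coefficients of a $(w,d,n)$-ABP independently and uniformly from a set $\Omega\subseteq\F$.
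\begin{enumerate}
\item If $n\geq4wd$, the ABP is non-degenerate with probability $1-n^{O(1)}/|\Omega|$.
\item If $n\geq 2w+1$, it is nodal with probability $1-d^{O(w)}/|\Omega|$.
\end{enumerate}
\end{lemma}

\subsection{Hardness of learning in the worst case}

Adding unused variables puts any homogeneous ABP in the range $n\geq4wd$. So Theorem \ref{thm:main} for all ABPs in that range would learn arbitrary homogeneous ABPs in polynomial time. Worst-case learning algorithms are known to yield circuit lower bounds \cite{FK09}. This is the reason for assuming non-degeneracy.

\subsection{Related work}

\textbf{Reconstruction of ABPs.} The closest works are \cite{KNST19} and \cite{KNS19}, described above. The first solves the equivalence problem for $P$ using its Lie algebra, over $\mathbb Q$ and in large characteristic. See \cite{MNS20} for the trace of a matrix product. We do not use these algorithms. Worst-case algorithms exist for models that restrict where a variable may occur, such as read-once oblivious ABPs with a known order \cite{BBB00,KS06} and read-once determinants \cite{ACG26}. In our model every variable occurs in every entry.

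\medskip
\textbf{Learning from lower bounds.} The general plan, the use of the adjoint algebra for learning, and affine projections of partials all come from \cite{GKS20}. The underlying decomposition algorithms go back to \cite{CIK97}. The scheme has since been applied to generalized depth three circuits \cite{BGKS22} and made tolerant to noise \cite{CGK24}. These works treat sums of simple terms and do not cover ABPs.

\medskip
\textbf{Hessians and singularities.} Gesmundo \cite{Ges16} studies the dual variety and the singular locus of the trace of a matrix product. Singularities on low-dimensional slices were used to learn random formulas in \cite{GKQ14}. The fact that a first-order deformation preserving a node must vanish at it is classical. Section \ref{sec:nodal} applies this principle to all orders.

\subsection{Roadmap of the paper}

Section \ref{sec:poly} proves Theorem \ref{thm:main} and the first part of Lemma \ref{lem:random}. Section \ref{sec:nodal} proves Theorem \ref{thm:nodal} and the second part. Section \ref{sec:open} lists open problems. Appendices \ref{app:poly} and \ref{app:nodal} contain the deferred proofs.

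\section{Learning ABPs in polynomial time}\label{sec:poly}

\subsection{The algorithm}

For a point $a$ with $f(a)\neq0$ and a direction $k$, define the symmetric bilinear forms
$$H_a(y,y')=\frac{\partial_y\partial_{y'}f(a)}{f(a)}-\frac{\partial_yf(a)\,\partial_{y'}f(a)}{f(a)^2},\qquad
T_{a,k}(y,y')=\frac{\partial_k\partial_y\partial_{y'}f(a)}{f(a)}.$$
We use $H_a$, the Hessian of $\log f$, in place of the Hessian of $f$ to avoid an assumption on the characteristic. The derivatives are coefficients of $f(a+t_1k+t_2y+t_3y')$, so both forms can be computed by interpolation.

\begin{algorithm}[ht]
\caption{Learning a non-degenerate ABP}\label{alg:one}
\textbf{Input:} Black-box access to $f$, computed by a non-degenerate $(w,d,n)$-ABP.\\
\textbf{Output:} A $(w,d,n)$-ABP $Y_1\cdots Y_d$ computing $f$.
\begin{algorithmic}[1]
\STATE Pick random $a_1,a_2\in\F^n$. Perform Steps 2--4 for $a=a_1$ and for $a=a_2$.
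\STATE Compute $K(a)$ as the radical of $H_a$. Compute the quotient $U$ of $\F^n$ by the common radical of the forms $T_{a,k}$, $k\in K(a)$.
\STATE Split $U$ into $2d-4$ blocks, using the adjoint algebra of the maps $T_{a,k}:U\to U^*$.
\STATE Label the blocks by layers. This leaves two possible labelings.
\STATE For each of the four pairs of labelings, compute $Y_1,\ldots,Y_{d-2}$ in turn, then $Y_d$, by solving linear systems at fresh random points.
\STATE For each pair, solve a linear system for $Y_{d-1}$. Output an ABP that agrees with $f$ at a fresh random point.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}

We first note that one witness implies that almost all pairs are witnesses. Let $\Theta$ denote the list of all coefficients of an ABP and all coordinates of two points $a,a'$. The next two statements are proved in Appendix \ref{app:poly}.

\begin{observation}\label{obs:indep}
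The codimension of $K(a)\cap K(a')$ is always at most $\rho$. Under Condition 1, the following hold.
\begin{enumerate}
\item For each middle layer $l$, the vectors $p_{l-1}(a),p_{l-1}(a')$ are linearly independent, and so are $s_l(a),s_l(a')$.
\item After normalizing at $a$, or at $a'$, the entries of all $\alpha_l,\beta_l,\gamma_l$ are linearly independent linear forms.
\end{enumerate}
\end{observation}

\begin{proposition}\label{prop:open}
Suppose $\Theta^\circ$ consists of an ABP over $\Fb$ and a witness for it. There is a polynomial $\Delta$ over $\Fb$ of degree $n^{O(1)}$ such that $\Delta(\Theta^\circ)\neq0$, and every $\Theta$ with $\Delta(\Theta)\neq0$ consists of an ABP and a witness for it.
\end{proposition}

Fix the input ABP. By the Schwartz--Zippel lemma, a random pair of points is a witness with probability $1-n^{O(1)}/q$. By a union bound we may assume that $(a_1,a_2)$ and $(a_2,a_1)$ are witnesses, and so are $(a_1,x)$ and $(a_2,x)$ for each of the $n^{O(1)}$ points $x$ sampled in Step 5.

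\subsubsection*{Steps 1--2: Constructing the linear operators}

Normalize at $a\in\{a_1,a_2\}$. In the notation of \eqref{eq:blocks}, put
$$b_l=\beta_1+\cdots+\beta_{l-1},\qquad c_l=\gamma_{l+1}+\cdots+\gamma_d.$$
These are row and column vectors, respectively, of $w-1$ linear forms.

\begin{proposition}\label{prop:forms}
For all $y,y'$ and all $k\in K(a)$,
\begin{align}
H_a(y,y')&=-\sum_{l=1}^d\alpha_l(y)\alpha_l(y')+\sum_{l=1}^{d-1}\big(\beta_l(y)c_l(y')+\beta_l(y')c_l(y)\big),\label{eq:H}\\
T_{a,k}(y,y')&=\sum_{l=2}^{d-1}\big(b_l(y)D_l(k)c_l(y')+b_l(y')D_l(k)c_l(y)\big).\label{eq:T}
\end{align}
The radical of $H_a$ is $K(a)$.
\end{proposition}

\begin{proof}
Expand the product of the matrices $X_l(a)+X_l(y)$. The parts of $f(a+y)/f(a)$ of degrees one, two and three in $y$ are
$$\sum_i\alpha_i,\qquad\sum_{i<j}(\alpha_i\alpha_j+\beta_i\gamma_j),\qquad
\sum_{i<l<j}(\alpha_i\alpha_l\alpha_j+\alpha_i\beta_l\gamma_j+\beta_i\gamma_l\alpha_j+\beta_iD_l\gamma_j).$$
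The first two give \eqref{eq:H}. All of $\alpha_l,\beta_l,\gamma_l$ vanish at $k$. So the derivative of the cubic part along $k$ is $\sum_{i<l<j}\beta_iD_l(k)\gamma_j=\sum_lb_lD_l(k)c_l$, which gives \eqref{eq:T}. By Observation \ref{obs:indep}, the entries of $\alpha_1,\ldots,\alpha_d$, $\beta_1,\ldots,\beta_{d-1}$ and $c_1,\ldots,c_{d-1}$ are coordinates on $\F^n/K(a)$. In these coordinates \eqref{eq:H} is nonsingular.
\end{proof}

The same proof shows that $K(x)$ is the radical of $H_x$ at every sampled point $x$.

\subsubsection*{Steps 3--4: Decomposing the vector space}

The matrices $M_i(k)$, $k\in K(a)$, have no common kernel vector. Indeed, a nonzero $\Phi$ with image in their common kernel, together with $\Psi=0$, would violate Condition 3. By \eqref{eq:T}, the common radical in Step 2 is therefore the common kernel of the entries of $b_l,c_l$ for $2\leq l\leq d-1$. These entries are linearly independent, so they are coordinates on $U$.

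Let $U_l^+\subseteq U$ be the subspace on which only the coordinates $b_l$ may be nonzero, and define $U_l^-$ likewise with $c_l$. Then
$$U=\bigoplus_{l=2}^{d-1}\,(U_l^+\oplus U_l^-).$$
For a block $W$, regard $W^*$ as the space of linear forms on $U$ that vanish on the other blocks.

\begin{proposition}\label{prop:adjoint}
The first components $\Phi$ of the adjoint algebra of $\{T_{a,k}:k\in K(a)\}$ are exactly the maps that act by a scalar on each block $U_l^\pm$.
\end{proposition}

\begin{proof}
By \eqref{eq:T}, $T_{a,k}$ maps $U_l^-$ to $(U_l^+)^*$ with matrix $D_l(k)$, and $U_l^+$ to $(U_l^-)^*$ with matrix $D_l(k)^T$. In suitable bases of $U$ and $U^*$ it is thus $\diag(M_1(k),\ldots,M_{2d-4}(k))$. The $(i,j)$ block of $T_{a,k}\Phi=\Psi T_{a,k}$ reads $M_i(k)\Phi_{ij}=\Psi_{ij}M_j(k)$. Now apply Condition 3.
\end{proof}

A random element of the adjoint algebra has distinct scalars with probability $1-O(d^2/q)$. Finding the roots of its characteristic polynomial and computing the eigenspaces gives the blocks as an unordered list.

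\medskip
\underline{\emph{Labeling the blocks.}} The form $H_a$ is nonsingular on $\F^n/K(a)$. It therefore has an inverse form $H_a^*$ on the linear forms vanishing on $K(a)$, and these include $U^*$. Join two blocks $W,W'$ by an edge if some $T_{a,k}$ is nonzero on $W\times W'$, or if $H_a^*$ is nonzero on $W^*\times W'^*$.

The first rule joins $U_l^+$ to $U_l^-$ and nothing else. By \eqref{eq:H}, $H_a^*$ pairs the $r$-th entry of $\beta_i$ with the $r$-th entry of $c_i$, and is zero on all other pairs of entries of the $\beta$'s and $c$'s. So the second rule joins $U_l^+$ to $U_j^-$ exactly when $j<l$.

The graph is thus connected and bipartite, the degree of $U_l^+$ is $l-1$, and the degree of $U_j^-$ is $d-j$. Once we guess which side carries the sign $+$, the degrees determine all labels. One of the four pairs of guesses is right for both $a_1$ and $a_2$, and we analyze that pair.

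\subsubsection*{Steps 5--6: Recovering the layers}

For a vector $v$, let $\bar v$ be $v$ without its first entry. In the ABP normalized at $a$ we have
$$p_l(a+y)=e_1^T+\big(\alpha_1(y)+\cdots+\alpha_l(y),\ b_{l+1}(y)\big)+\text{higher order terms}.$$
So the entries of $p_l$ are linearly independent, and those of $\bar p_l$ are a basis of $\cP_l(a)$.

\begin{proposition}[Measuring the prefixes]\label{prop:measure}
Let $(a,x)$ be a witness and let $k\in K(a)\cap K(x)$ be random. With probability at least $1-wd/q$, for every middle layer $l$, the kernel of $T_{a,k}$ on $U_l^+$ is the line spanned by $\bar p_{l-1}(x)$, and its kernel on $U_l^-$ is the line spanned by $\bar s_l(x)$. Here the blocks carry the coordinates $b_l$ and $c_l$.
\end{proposition}

\begin{proof}
Since $k\in K(a)$, we have $X_l(k)=\diag(0,D_l(k))$. Since $k\in K(x)$, it follows that $\bar p_{l-1}(x)D_l(k)=0$ and $D_l(k)\bar s_l(x)=0$. Both vectors are nonzero by Observation \ref{obs:indep}. By Condition 2 and the Schwartz--Zippel lemma, all the $(w-1)\times(w-1)$ matrices $D_l(k)$ have rank $w-2$ with the stated probability. Their left and right kernels are then lines.
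\end{proof}

The algorithm holds an arbitrary but fixed basis of each block, and it can compute $K(x)$ from $H_x$. So for each $1\leq l\leq d-2$ there is a fixed row vector $r$ of $w-1$ forms, a basis of $\cP_l(a)$, such that we can compute the line spanned by $r(x)\neq0$ at each sampled point $x$.

\medskip
\underline{\emph{Finding the next layer.}} Suppose that the entries of $p'=Y_1\cdots Y_{l-1}$ are a basis of $\cP_{l-1}$, with $p'=1$ for $l=1$. Consider matrices $Z$ of linear forms, with $w-1$ columns, such that
\begin{equation}\label{eq:parallel}
\text{all $2\times2$ minors of the matrix with rows $p'Z$ and $r$ are zero.}
\end{equation}
Some $Z$ satisfies $p'Z=r$, because $p_l=p_{l-1}X_l$. Conversely, \eqref{eq:parallel} gives $p'Z=\lambda r$ for a rational function $\lambda$. By Condition 4, $\lambda$ is a polynomial, and comparing degrees shows that it is a constant.

Condition \eqref{eq:parallel} is linear in the at most $nw^2$ coefficients of $Z$. Imposing it at a point $x$ needs only the line spanned by $r(x)$. We impose it at $nw^2$ fresh random points. As long as the current solution space contains a $Z$ violating \eqref{eq:parallel}, the next point lowers its dimension with probability at least $1-2d/q$. So with probability $1-n^{O(1)}/q$ we obtain exactly the solutions of \eqref{eq:parallel}. Choose one with $p'Z$ nonzero at a sampled point. The entries of $p'Z$ are then a basis of $\cP_l(a)$.

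Do this for $a_1$ and $a_2$, obtaining $Z_1$ and $Z_2$. The vectors $p_l(a_1),p_l(a_2)$ are independent, so $\cP_l(a_1)$ and $\cP_l(a_2)$ are distinct hyperplanes of $\cP_l$. Hence some entry of $p'Z_2$ is nonzero at $a_1$. Append the corresponding column of $Z_2$ to $Z_1$, and call the result $Y_l$. The entries of $p'Y_l$ are a basis of $\cP_l$, which completes the induction step.

\medskip
\underline{\emph{The last two layers.}} The block $U_{d-1}^-$ measures $\bar s_{d-1}=\gamma_d$. Its $w-1\geq2$ entries are independent linear forms, so they have no common factor. Also, $X_d(a_1)$ and $X_d(a_2)$ are independent. The procedure above, with $p'=1$, therefore gives a column $Y_d$ whose entries are a basis of the span of the entries of $X_d$.

Now $p_{d-2}=Y_1\cdots Y_{d-2}\,G$ and $X_d=G'Y_d$ for constant matrices $G,G'$. So the equation
$$f=(Y_1\cdots Y_{d-2})\,Y_{d-1}\,Y_d,$$
which is linear in the coefficients of $Y_{d-1}$, has the solution $GX_{d-1}G'$. We find a solution from $nw^2+1$ random evaluations, by the same dimension argument.

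A wrong pair of labelings either gets stuck or yields a candidate ABP. An incorrect candidate passes the final test with probability at most $d/q$. Since $\rho\leq n$, we have $wd=O(n)$. All steps take time $\poly(n,\log q)$, and the failure probabilities sum to $n^{O(1)}/q$. This proves Theorem \ref{thm:main}.

\subsection{A random ABP is non-degenerate (proof of Lemma \ref{lem:random}, part 1)}\label{sec:randnondeg}

\begin{proposition}\label{prop:example}
If $n=N$ and $A$ is invertible, the ABP is non-degenerate. If $n\geq\rho+9$, some $(w,d,n)$-ABP over $\Fb$ is non-degenerate.
\end{proposition}

\begin{proof}
For the first claim we may take $A=I$, so that a point is a tuple of constant matrices. Let
$$a=(e_1^T,I,\ldots,I,e_1),\qquad a'=(e_2^T,I,\ldots,I,e_2).$$
The space $K(a)\cap K(a')$ consists of the tuples in which $X_1$, $X_d$, and the first two rows and columns of every middle layer vanish. This gives Condition 1. For Condition 2, take $k$ with all middle layers equal to $\diag(0,0,1,\ldots,1)$.

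For Condition 3, let $E$ be the $(w-1)\times(w-1)$ matrix with ones just above the diagonal and zeros elsewhere. Let $\Lambda_2,\ldots,\Lambda_{d-1}$ be diagonal matrices whose $(d-2)(w-1)$ diagonal entries are all distinct. Choose $k_1,\ldots,k_4\in K(a)$ with
$$D_l(k_1)=I,\qquad D_l(k_2)=\Lambda_l,\qquad D_l(k_3)=E,\qquad D_l(k_4)=E^T.$$
Suppose $M_i(k)\Phi=\Psi M_j(k)$ at these four vectors. The first gives $\Phi=\Psi$. The second gives $\Phi=0$ if $M_i,M_j$ come from different layers, and otherwise makes $\Phi$ diagonal. If $i=j$, then $\Phi$ commutes with $E$ and is scalar. If $M_i,M_j$ are $D_l,D_l^T$ in some order, then $E\Phi=\Phi E^T$ and $E^T\Phi=\Phi E$. In each equation one side is strictly upper triangular and the other strictly lower triangular. So $E\Phi=E^T\Phi=0$, and $\Phi=0$ because $w-1\geq2$.

For Condition 4, restrict to the plane parametrized by $X_1=(0,\sigma,\tau,0,\ldots,0)$, $X_l=\diag(0,\sigma,\tau,0,\ldots,0)$ and $X_d=0$. The second and third entries of $p_l$ lie in $\cP_l(a)$. They restrict to the coprime forms $\sigma^l$ and $\tau^l$.

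For the second claim, choose $A$ whose image contains $a,a',k,k_1,\ldots,k_4$, this plane, and a complement of $K(a)\cap K(a')$. This takes at most $\rho+9$ columns. Preimages of the vectors above verify all four conditions.
\end{proof}

We have $\rho+9=4wd-6w-4d+17\leq4wd$. Apply Proposition \ref{prop:open} to the example, and fix $a,a'$ in the resulting $\Delta$. What remains is a nonzero polynomial of degree $n^{O(1)}$ in the coefficients of the ABP, and every ABP on which it is nonzero is non-degenerate. The Schwartz--Zippel lemma finishes the proof.

\section{Learning ABPs of width less than $n/2$}\label{sec:nodal}

\subsection{The algorithm}

For $L\in\F^{n\times(m+1)}$, write $\pi_L(h)=h(Lz)$, where $m=2w$ as before.

\begin{algorithm}[ht]
\caption{Learning a nodal ABP}\label{alg:two}
\textbf{Input:} Black-box access to $f=P(Ax)$, where $A$ is nodal.\\
\textbf{Output:} A $(w,d,n)$-ABP computing $f$.
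\begin{algorithmic}[1]
\STATE Pick a random $L$. Interpolate $g=\pi_L(f)$ and $\pi_L(\partial_{x_i}f)$ for all $i\in[n]$.
\STATE Compute the algebra of functions on the nodes of $g$, and a basis $h_1,\ldots,h_N$ of the forms of degree $d-1$ that vanish on the nodes.
\STATE Use this basis to build a black box for a full-rank ABP $\widetilde P(\xi)$ in $N$ variables.
\STATE Learn $\widetilde P$ with Algorithm \ref{alg:one}. Find $\Gamma$ with $\pi_L(\partial_{x_i}f)=\sum_r\Gamma_{ri}h_r$, and substitute $\xi=\Gamma x$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}

Let $R$ be the polynomial ring in the $N$ variables of $P$, and let $J\subseteq R$ be the ideal generated by the partial derivatives of $P$. Let $S$ be the polynomial ring in $z$. For a slice $A_0$ with $g=P(A_0z)$, define two ideals of $S$:
$$Q=(g,\partial_{z_0}g,\ldots,\partial_{z_m}g),\qquad I=\big(h(A_0z):h\in J\big).$$
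Since $P$ is linear in $X_1$, we have $P\in J$, and hence $Q\subseteq I$. Subscripts on $S$ and its ideals denote degrees, and geometric statements are over $\Fb$. The next four statements are proved in Appendix \ref{app:nodal}, using standard commutative algebra as in \cite{BH93}.

\begin{proposition}\label{prop:CM}
The partial derivatives of $P$ are linearly independent, and $R/J$ is Cohen--Macaulay of codimension $m$. The Hessian of $P$ has rank exactly $m$ on a dense open subset of the zero set $V(J)$.
\end{proposition}

Let $\delta$ be the multiplicity of $R/J$. The algorithm does not need its value.

\begin{proposition}\label{prop:slice}
Suppose $A_0$ has rank $m+1$ and $I$ has finitely many zeros in $\PP^m$. Then $I$ is saturated and defines a scheme of length $\delta$. Moreover, $v\mapsto(\partial_vP)(A_0z)$ is an isomorphism from the $N$-dimensional space of directions onto $I_{d-1}$.
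\end{proposition}

\begin{fact}[Lazard's bound \cite{Laz83}]\label{fact:lazard}
Suppose an ideal $Q\subseteq S$ is generated in degrees at most $d$ and defines a finite subscheme $Z$ of $\PP^m$. Then $(S/Q)_e\to H^0(\mathcal O_Z(e))$ is an isomorphism for all $e\geq e_0:=(m+1)d$.
\end{fact}

\begin{proposition}\label{prop:open2}
For each nodal slice $A_0^\circ$ there is a polynomial of degree $d^{O(w)}$ in the entries of $A_0$ that is nonzero at $A_0^\circ$, and such that every $A_0$ at which it is nonzero is a nodal slice.
\end{proposition}

\subsubsection*{Steps 1--2: Computing with the nodes}

By Proposition \ref{prop:open2} and the Schwartz--Zippel lemma, $A_0=AL$ is a nodal slice with probability $1-d^{O(w)}/q$. Assume that it is. The interpolations use $n(d+1)^{m+2}$ queries, since $\pi_L(\partial_{x_i}f)$ is the coefficient of $t$ in $f(Lz+te_i)$.

The set $Z$ of nodes is closed and misses the hyperplane $z_0=0$, so it is finite. The Hessian condition makes $Q$ reduced at each node. It also forces $A_0$ to have rank $m+1$: a kernel vector would be a point of multiplicity $d\geq3$ on $g=0$. As $Q\subseteq I$ and $I$ vanishes on $Z$, Proposition \ref{prop:slice} shows that $I$ is the ideal of all forms vanishing on $Z$. This ideal is generated in degree $d-1$. Hence
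\begin{equation}\label{eq:rigid}
\text{a form of degree at most $d-2$ is determined by its values on $Z$.}
\end{equation}

Let $\cA=S/(Q,z_0-1)$, so that $\cA\otimes\Fb$ is the algebra of functions on $Z$. By Fact \ref{fact:lazard}, $\cA\cong(S/Q)_{e_0}$. Multiplication by $z_i$ in $\cA$ is obtained by multiplying by $z_i$ into $(S/Q)_{e_0+1}$ and then inverting multiplication by $z_0$. All these spaces have dimension at most $\binom{e_0+1+m}{m}=d^{O(w)}$. So we can compute in $\cA$, and evaluate forms on all nodes at once, with $d^{O(w)}$ field operations.

In particular, we find a basis $h_1,\ldots,h_N$ of $I_{d-1}$, the kernel of $S_{d-1}\to\cA$. By Proposition \ref{prop:slice}, there is an unknown invertible matrix $B$ with
\begin{equation}\label{eq:B}
\sum_r\xi_rh_r=(\partial_{B\xi}P)(A_0z)\qquad\text{for all }\xi.
\end{equation}
We define $\widetilde P(\xi)=P(B\xi)$.

\subsubsection*{Step 3: Evaluating the full-rank ABP}

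Given $\xi\in\F^N$, put $v=B\xi$ and
$$G(z,t)=P(A_0z+tv)=\sum_{j=0}^dt^jG_j(z),\qquad\deg G_j=d-j.$$
We know $G_0=g$, and we know $G_1$ from \eqref{eq:B}. We want $G_d=\widetilde P(\xi)$.

Set $z_0=1$, and let $\nabla$ be the gradient in $z_1,\ldots,z_m$. At a node $\nu$, the Hessian $\mathsf H$ of $g$ in these variables is invertible. So there is a unique vector of power series $\zeta(t)=\nu+\zeta_1t+\zeta_2t^2+\cdots$ with $\nabla G(\zeta(t),t)=0$.

\begin{proposition}[Nodes persist]\label{prop:persist}
$G(\zeta(t),t)=0$.
\end{proposition}

\begin{proof}
Let $u_0,\ldots,u_m$ be the columns of $A_0$, and let $\mathcal O$ be the local ring of $\Fb^N$ at the point $A_0(1,\nu)\in V(J)$. The polynomials $\partial_{u_1}P,\ldots,\partial_{u_m}P$ lie in $J$. Their differentials at this point are independent, because $\mathsf H$ is invertible. They therefore generate a prime ideal of $\mathcal O$ of height $m$.

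By Proposition \ref{prop:CM}, $J\mathcal O$ also has height $m$, so it equals this prime. Since $P\in J$, we can write $P=\sum_{i=1}^m\phi_i\,\partial_{u_i}P$ with $\phi_i\in\mathcal O$. Substitute $A_0(1,\zeta(t))+tv$. Each $\partial_{u_i}P$ becomes $\partial_{z_i}G(\zeta(t),t)=0$.
\end{proof}

Let $\zeta^{<j}$ and $G^{<j}$ be the truncations modulo $t^j$, and let $[t^j]$ denote the coefficient of $t^j$. Expand $G$ and $\nabla G$ about $\zeta(t)$, where both vanish. This gives
$$G(\zeta^{<j},t)\equiv0\pmod{t^{2j}},\qquad\nabla G(\zeta^{<j},t)\equiv-t^j\,\mathsf H\zeta_j\pmod{t^{j+1}}.$$
Taking coefficients of $t^j$ for $j\geq1$, we obtain
\begin{equation}\label{eq:lift}
G_j(\nu)=-[t^j]\,G^{<j}(\zeta^{<j},t),\qquad\zeta_j=-\mathsf H^{-1}\,[t^j]\,\nabla G^{<j+1}(\zeta^{<j},t).
\end{equation}
These identities hold at every node. So they hold over $\cA$, with $\nu$ replaced by the classes of $z_1,\ldots,z_m$.

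The second identity gives $\zeta_1$ from $G_0$ and $G_1$. For $j=2,\ldots,d$, the first identity gives the values of $G_j$ on $Z$. By \eqref{eq:rigid}, a linear system then gives $G_j$ itself, and the second identity gives $\zeta_j$. Thus we evaluate $\widetilde P(\xi)=G_d$ with $d^{O(w)}$ field operations.

\subsubsection*{Step 4: Recovering the ABP}

By Proposition \ref{prop:example}, $\widetilde P$ is computed by a non-degenerate ABP. So Algorithm \ref{alg:one} finds a $(w,d,N)$-ABP for it, with error probability $N^{O(1)}/q$.

The chain rule gives $\pi_L(\partial_{x_i}f)=(\partial_{Ae_i}P)(A_0z)$. Comparing with \eqref{eq:B} and using Proposition \ref{prop:slice}, we get $A=B\Gamma$. Hence $f(x)=\widetilde P(\Gamma x)$, and the output is correct. This proves Theorem \ref{thm:nodal}.

\subsection{A random ABP is nodal (proof of Lemma \ref{lem:random}, part 2)}\label{sec:randnodal}

By Proposition \ref{prop:open2}, applied to the first $m+1$ columns of $A$, it suffices to show that a nodal slice exists. We count dimensions.

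Fix $\nu\in\PP^m$ and extend it to a basis of $\Fb^{m+1}$, using the last $m$ unit vectors if $\nu_0\neq0$. Then $A_0$ is an arbitrary tuple $(y,u_1,\ldots,u_m)$ of images of this basis, with $y=A_0\nu$. The point $\nu$ can violate Definition \ref{def:nodal} only in the following ways.
\begin{enumerate}
\item $y\notin V(J)$, $P(y)=0$, and $\partial_{u_i}P(y)=0$ for all $i$. This has codimension $m+1$.
\item $y\in V(J)$, and the Hessian of $P$ at $y$ does not have rank $m$. By Proposition \ref{prop:CM}, this has codimension at least $m+1$.
\item $y\in V(J)$, the Hessian has rank $m$, and $u_1,\ldots,u_m$ are dependent modulo its radical. This has codimension $m+1$. (If they are independent, the Hessian is nonsingular on their span.)
\item $y\in V(J)$ and $\nu_0=0$. This has codimension $m$.
\end{enumerate}
The point $\nu$ moves in dimension $m$ in the first three cases, and in dimension $m-1$ in the last. So the matrices $A_0$ with a violating point lie in a proper subvariety. This completes the proof.

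\medskip
\textbf{Smaller fields.} Suppose $n\geq w(2w+1)$ and $q>\max(d^C,dw)$. Let $\theta$ generate $\F_{q^w}$ over $\F_q$. Take $m+1$ disjoint groups of $w$ columns of a random $A$, and combine each group with coefficients $1,\theta,\ldots,\theta^{w-1}$. The result is a uniform slice over $\F_{q^w}$, so $A$ is nodal with probability $1-d^{O(w)}/q^w$. A query at $\sum_i\theta^iy_i$, with $y_i\in\F_q^n$, can be answered by interpolating $f(\sum_it^iy_i)$ over $\F_q$. Theorem \ref{thm:nodal} therefore applies over $\F_{q^w}$, and its output is an ABP over that field.

\section{Conclusion and open problems}\label{sec:open}

Random homogeneous ABPs can be learnt in polynomial time when $wd\leq n/4$, and in time $\poly(n,d^w)$ whenever $w<n/2$. The first result shows that vector space decomposition can separate the factors of a matrix product. Several questions remain.
\begin{itemize}
\item \textbf{Polynomial time for large degree.} We do not achieve time $\poly(n,w,d)$ when $w$ grows and $d$ is much larger than $n$. In that range we do not even know how to distinguish a random ABP from a random polynomial in polynomial time.
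\item \textbf{Width $n/2$ and beyond.} Both lower bound arguments used here give nothing once $w\geq n/2$. Is there a non-trivial learning algorithm for such widths?
\item \textbf{Layers of unequal width.} Our normalization uses square, invertible middle layers. Does Theorem \ref{thm:main} extend to varying widths with $O(n)$ vertices in total?
\end{itemize}

\appendix

\section{Proofs from Section \ref{sec:poly}}\label{app:poly}

\subsection*{Proof of Observation \ref{obs:indep}}

The equations of $K(a)\cap K(a')$ are pullbacks under $A$ of linear functionals on $\Fb^N$. The outer layers contribute their $2w$ entries. Consider a middle layer whose two prefix vectors span dimension $i\leq2$ and whose two suffix vectors span dimension $j\leq2$. It contributes a space of dimension $(i+j)w-ij$. As $w\geq3$, this is at most $4(w-1)$, with equality only for $i=j=2$.

So the functionals span a space of dimension at most $\rho$. If the codimension equals $\rho$, then $i=j=2$ in every middle layer, and the pullback is injective on this space. After normalizing at either point, the entries of the $\alpha_l,\beta_l,\gamma_l$ are pullbacks of distinct coordinate functionals lying in this space. Hence they are independent. \qed

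\subsection*{Proof of Proposition \ref{prop:open}}

We list rational functions of $\Theta$, defined and nonzero at $\Theta^\circ$, whose non-vanishing implies the four conditions.

\emph{Condition 1.} Take the values of $f$ and of the $\det X_l$ at $a$ and $a'$. Take also a $\rho\times\rho$ minor of the equations of $K(a)\cap K(a')$ that is nonzero at $\Theta^\circ$. The rank never exceeds $\rho$, so these imply Condition 1. Cramer's rule now gives a basis of $K(a)\cap K(a')$ that is rational in $\Theta$.

By Observation \ref{obs:indep}, the codimension of $K(a)$ is constant under Condition 1. So one more minor gives a rational basis of $K(a)$. One nonzero entry of $X_1(a)$ gives a rational basis of $\ker X_1(a)$, and hence a rational normalization at $a$. Conditions 3 and 4 do not depend on this last choice.

\emph{Condition 2.} Write the vector $k$ that works at $\Theta^\circ$ in the basis of $K(a)\cap K(a')$, and keep its coefficients fixed as $\Theta$ varies. Take a nonzero $(w-2)\times(w-2)$ minor of each middle layer $X_l(k)$. The rank cannot be larger, since the left kernel contains $p_{l-1}(a)$ and $p_{l-1}(a')$.

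\emph{Condition 3.} The solutions permitted by this condition are solutions for every $\Theta$. So the condition says that each of $(2d-4)^2$ linear systems has the largest rank it can have. Take one minor of that size from each system.

\emph{Condition 4.} At $\Theta^\circ$, the common zeros of the entries of $\bar p_l$ have codimension at least two in $\PP^{n-1}$. So some line avoids them, and two linear combinations of the entries are coprime on that line. Fix the line and the combinations, and take their resultant. Wherever it is nonzero, the entries have no common factor.

Each of these functions arises from a bounded number of nested operations. Each operation is a determinant or inverse of size $n^{O(1)}$, or a product of at most $d$ matrices. Over common denominators, all degrees are therefore $n^{O(1)}$. Let $\Delta$ be the product of all the numerators and denominators used. \qed

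\section{Proofs from Section \ref{sec:nodal}}\label{app:nodal}

\subsection*{Proof of Proposition \ref{prop:CM}}

Distinct partial derivatives of $P$ have disjoint sets of monomials, so they are independent. Let $\fa_l$ and $\fb_l$ be the ideals generated by the entries of $p_l$ and $s_l$, with $\fa_0=\fb_d=R$. Then $\fa_l\subseteq\fa_{l-1}$ and $\fb_{l-1}\subseteq\fb_l$. The derivatives with respect to the entries of $X_l$ generate $\fa_{l-1}\fb_l$.

\medskip
\underline{\emph{The zero set.}} A point lies in $V(J)$ if and only if $p_{l-1}=0$ or $s_l=0$ for every $l$. Consider the first vanishing prefix and the last vanishing suffix. This shows that $V(J)$ is the union, over $1\leq i<j\leq d$, of the sets
$$Z_{ij}=\{p_{i-1}\neq0,\ \ p_{i-1}X_i=0,\ \ X_js_j=0,\ \ s_j\neq0\}.$$
Each $Z_{ij}$ is a vector bundle over an open set of values of the layers other than $i$ and $j$. It is irreducible of codimension $2w$.

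On a dense open subset of $Z_{ij}$, the product $X_{i+1}\cdots X_{j-1}$ is invertible. There, the block of the Hessian between layers $i$ and $j$ is the pairing
$$(Y,Y')\mapsto p_{i-1}\,Y\,X_{i+1}\cdots X_{j-1}\,Y's_j,$$
which has rank $w$. The two diagonal blocks are zero, so the Hessian has rank at least $2w$. Its rank cannot be larger, because its kernel is the tangent space of the scheme defined by $J$, which has dimension at least $N-2w$.

\medskip
\underline{\emph{The Cohen--Macaulay property.}} For $1\leq l\leq d-1$, stratifying by the first vanishing prefix shows that $V(\fa_l)$ has codimension $w$. So $\fa_l$ is generated by a regular sequence of length $w$, and has projective dimension $w-1$ as a module. The same holds for $\fb_l$.

For $i\leq j$, the ideals $\fa_i$ and $\fb_j$ involve disjoint sets of variables. Hence $\fa_i\cap\fb_j=\fa_i\fb_j$. This ideal is resolved by the tensor product of the two resolutions, so its projective dimension is at most $2w-2$.

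Let $J^{(l)}=\sum_{i\leq l}\fa_{i-1}\fb_i$, so that $J^{(d)}=J$. For $2\leq l\leq d$ we have $J^{(l-1)}\subseteq\fb_{l-1}$ and $\fa_{l-1}\fb_l\subseteq\fa_{l-1}$. Their intersection thus lies in $\fa_{l-1}\fb_{l-1}$. Conversely, $\fa_{l-1}\fb_{l-1}$ lies in both $\fa_{l-2}\fb_{l-1}\subseteq J^{(l-1)}$ and $\fa_{l-1}\fb_l$. We obtain the exact sequence
$$0\to\fa_{l-1}\fb_{l-1}\to J^{(l-1)}\oplus\fa_{l-1}\fb_l\to J^{(l)}\to0.$$
By induction, $J^{(l)}$ has projective dimension at most $2w-1$. So $R/J$ has projective dimension at most $2w$, which is its codimension. By the Auslander--Buchsbaum formula it is Cohen--Macaulay. \qed

\subsection*{Proof of Proposition \ref{prop:slice}}

Let $\mathfrak l\subseteq R$ be generated by $N-m-1$ independent linear forms that cut out the image of $A_0$. Then $S/I=R/(J+\mathfrak l)$. The ring $R/J$ has dimension $N-m$, and $S/I$ has dimension at most one. So these linear forms are part of a system of parameters of $R/J$. By Proposition \ref{prop:CM}, they form a regular sequence on it.

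Hence $S/I$ is Cohen--Macaulay of dimension one and multiplicity $\delta$, which gives the first claim. Regularity also gives $(J\cap\mathfrak l)/J\mathfrak l=\mathrm{Tor}_1^R(R/J,R/\mathfrak l)=0$. The ideal $J\mathfrak l$ is zero in degree $d-1$. So the surjection $J_{d-1}\to I_{d-1}$ is injective, and the partial derivatives of $P$ are a basis of $J_{d-1}$. \qed

\subsection*{Proof of Fact \ref{fact:lazard}}

We include the standard argument. We may work over $\Fb$ and assume that $Q$ is generated by $Q_d$. Choose an ideal $\mathfrak c\subseteq Q$ generated by a regular sequence of $m$ forms of degree $d$. Write $H^i$ for local cohomology at the irrelevant ideal. Then $H^0(S/\mathfrak c)=0$, and $H^1(S/\mathfrak c)$ vanishes in degrees at least $m(d-1)$.

The functor $H^1$ is right exact on modules of dimension at most one. So $H^1(S/Q)$ is a quotient of $H^1(S/\mathfrak c)$. Also, $H^0(S/Q)$ embeds in $H^1(Q/\mathfrak c)$, which is a quotient of a sum of copies of $H^1(S/\mathfrak c)(-d)$. Both $H^0(S/Q)$ and $H^1(S/Q)$ therefore vanish in degrees at least $d+m(d-1)$. They are the kernel and cokernel of the map in the statement. \qed

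\subsection*{Proof of Proposition \ref{prop:open2}}

Let $\eta=z_0\det(\partial_{z_i}\partial_{z_j}g)_{1\leq i,j\leq m}$ and $e_1=e_0+m(d-2)+1$. We claim that $A_0$ is a nodal slice if and only if
\begin{equation}\label{eq:rankcond}
\big(Q+(\eta)\big)_{e_1}=S_{e_1}\qquad\text{and}\qquad\dim(S/Q)_{e_0}\leq\delta.
\end{equation}

Suppose $A_0$ is nodal. As shown in the analysis of Steps 1--2, $Q$ and $I$ define the same reduced scheme. It has $\delta$ points by Proposition \ref{prop:slice}, and $\eta$ vanishes at none of them. By Fact \ref{fact:lazard}, multiplication by $\eta$ is an isomorphism between the $\delta$-dimensional spaces $(S/Q)_{e_0}$ and $(S/Q)_{e_1}$. This gives \eqref{eq:rankcond}.

Conversely, the first condition in \eqref{eq:rankcond} says that $\eta$ is nonzero at every zero of $Q$. This gives the first two requirements of Definition \ref{def:nodal}. As before, it also shows that $Q$ defines a finite reduced scheme and that $A_0$ has rank $m+1$. This scheme has at most $\delta$ points, by the second condition and Fact \ref{fact:lazard}. It contains the scheme defined by $I$, which has length $\delta$ by Proposition \ref{prop:slice}. So the two coincide, which is the third requirement.

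Each condition in \eqref{eq:rankcond} is a lower bound on the rank of a matrix with at most $\binom{e_1+m}{m}\leq(9d)^m$ columns. The entries of these matrices have degree at most $md$ in $A_0$. The product of two suitable minors that are nonzero at $A_0^\circ$ has degree at most $2md(9d)^m=d^{O(w)}$, as required. \qed

\end{document}
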